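# Controlling the false discovery rate in Gaussian correlation networks without a logarithmic correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding which pairs among $p$ Gaussian variables are correlated, while controlling the false discovery rate (FDR). The sample correlations depend on one another through the unknown covariance matrix, and the standard finite-sample remedy is to divide the level of the Benjamini–Hochberg (BH) procedure by roughly $2\log p$. We show that this logarithmic factor can be removed. We propose a randomized procedure that controls the FDR at its nominal level for every covariance matrix, every $p$, and every sample size $n\ge5$. Once $n$ exceeds a power of $\log p$, the following holds for every data set, with high probability over the randomization. The procedure makes all of the discoveries that BH makes at a constant fraction of the nominal level, and this fraction can be taken close to one when the discoveries are numerous relative to the largest cluster of correlated variables. To obtain validity, we construct a summary of the data that is independent of a given null sample correlation, and yet nearly determines all the other sample correlations once that one is supplied. To obtain power, we show that one sample correlation can influence many others only if there are many large correlations to be discovered.

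## 1 Introduction

Networks obtained by thresholding sample correlations are used throughout the sciences, for instance to describe gene co-expression and functional connectivity in the brain. Choosing the threshold is a multiple testing problem with $m=p(p-1)/2$ hypotheses (see, e.g., Drton and Perlman, 2007; Cai and Liu, 2016), and it is natural to ask for control of the false discovery rate (FDR; Benjamini and Hochberg, 1995). The difficulty is that the dependence among the tests is governed by the very matrix that we are trying to learn.

Existing work offers three options.

1. **Correct for arbitrary dependence.** Benjamini and Yekutieli (2001) divide the level of the BH procedure by $\sum_{u=1}^m1/u\approx2\log p$. For $p=10{,}000$, this factor exceeds 18. Normality alone does not make the uncorrected procedure valid: Dobriban (2026) shows that BH can exceed its level for correlated two-sided Gaussian tests.
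2. **Rely on asymptotics.** Cai and Liu (2016) obtain asymptotic FDR control for correlation tests without the logarithmic factor, under conditions that limit the number of strongly correlated variables.
3. **Condition on a sufficient statistic.** The conditional calibration of Fithian and Lei (2022) gives finite-sample control for $z$- and $t$-statistics with known correlations, and for *partial* correlations when $n>p$. Li and Maathuis (2021) treat partial correlations using knockoffs. For marginal correlations, however, conditioning on a sufficient statistic leaves no randomness with which to calibrate (Section 2.2).

To our knowledge, it has remained open whether finite-sample FDR control under an arbitrary covariance matrix is possible without a logarithmic loss relative to BH. We show that it is. Our procedure is valid in the Gaussian model with no further conditions. When $n$ is at least a constant times $(\log p)^9$, it loses at most a constant factor in the level, whatever the correlation structure.

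Several ingredients come from earlier work. Following Fithian and Lei (2022), we bound each hypothesis's contribution to the FDR using an estimate of the number of rejections. Our final step enforces the self-consistency condition of Blanchard and Roquain (2008), and is an instance of the e-BH procedure of Wang and Ramdas (2022). Saha et al. (2022) vary a cross-correlation within a sample covariance matrix while holding fixed quantities that are independent of it under the null; we use a perturbation of this kind. Adding Gaussian noise to obtain a tractable distribution is familiar from Tian and Taylor (2018), and Dharamshi et al. (2025) decompose Gaussian data with unknown covariance using linear combinations of the observations. Random thresholds are used to stabilize algorithms by Impagliazzo et al. (2022).

Section 2 sets up the problem. Section 3 presents the procedure and establishes its validity, and Section 4 compares its rejections with those of BH. Section 5 discusses limitations. All proofs are in the Supplementary Materials.

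## 2 Problem definition

### 2.1 Testing a single pair of variables

Let $\mathbf X\in\mathbb R^{n\times p}$ have columns $X_1,\dots,X_p$, where $n\ge5$ and $p\ge2$. We assume that

$$
\text{the rows of }\mathbf X\text{ are independent }N_p(\mathbf 0,\boldsymbol\Sigma). \tag{1}
$$

Here $\boldsymbol\Sigma$ is any positive semidefinite matrix with positive diagonal, and $p$ may exceed $n$. A sample of size $n+1$ with unknown mean reduces to (1) by an orthogonal transformation of the rows.

For a pair $e=\{i,j\}$, we wish to test $H_e:\Sigma_{ij}=0$ against a two-sided alternative. Let

$$
r_e=r_{ij}=\frac{X_i^\top X_j}{\|X_i\|\,\|X_j\|}.
$$

Under $H_e$, the density of $r_e$ on $[-1,1]$ is proportional to $(1-t^2)^{(n-3)/2}$. Write $G(t)$ for the null probability that $|r_e|\ge t$. The usual p-value is $P_e=G(|r_e|)$, and it is uniform under $H_e$.

### 2.2 What goes wrong when all pairs are tested?

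The FDR of a rejection set $\mathcal R$ is the expected value of $\#\{e\in\mathcal R:H_e\text{ holds}\}/\max(|\mathcal R|,1)$. At level $q>0$, BH makes

$$
R(q)=\max\big\{u\in\{0,\dots,m\}:\#\{f:P_f\le qu/m\}\ge u\big\} \tag{2}
$$

rejections, and its rejection set is $\mathcal B(q)=\{f:P_f\le qR(q)/m\}$. Both are nondecreasing in $q$.

A true null $e$ contributes $\mathbb E[\mathbb 1\{e\in\mathcal B(q)\}/\max(R(q),1)]$ to the FDR. This would be at most $q/m$ if $R(q)$ were independent of $P_e$, which of course it is not.

Conditional calibration evaluates such a contribution given a statistic that is sufficient under $H_e$. Here this does not help. Take $p\ge3$ and $e=\{1,2\}$. The null family contains all diagonal precision matrices, and all precision matrices with a single off-diagonal pair of entries other than $\{1,2\}$. It also contains precision matrices with a nonzero $(1,2)$ entry, obtained by correlating both variables with a third. Its natural parameters therefore affinely span the symmetric matrices. Hence its minimal sufficient statistic is all of $\mathbf X^\top\mathbf X$, which determines $P_e$.

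We will therefore give up sufficiency, and ask only for independence.

## 3 A procedure with finite-sample FDR control

### 3.1 A summary of the data that is independent of one p-value

Fix a target level $\alpha\in(0,1)$ and a tuning parameter $\varepsilon\in(0,0.1]$. Define

$$
\rho=G^{-1}(\varepsilon\alpha/m),\qquad \mathbf C(t)=\begin{pmatrix}1&t\\t&1\end{pmatrix}.
$$

Pairs with $|r_e|>\rho$ pass a Bonferroni test at level $\varepsilon\alpha$, and will always be rejected.

Consider a pair $e=\{i,j\}$, $i<j$, with $|r_e|\le\rho$. Let $\mathbf Z=(X_i/\|X_i\|,\ X_j/\|X_j\|)$, so that $\mathbf Z^\top\mathbf Z=\mathbf C(r_e)$. When we regress another column on $\mathbf Z$, the estimated coefficients have covariance proportional to $\mathbf C(r_e)^{-1}$, so their law depends on $r_e$. We remove this dependence by adding just enough noise to raise $\mathbf C(r_e)^{-1}$ to $(1-\rho)^{-1}\mathbf I_2$. Across columns, this noise must have the unknown residual covariance, and so we take it from the residuals.

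Let $g_1,g_2$ be independent $N_n(\mathbf 0,\mathbf I)$ vectors, independent of $\mathbf X$. Let $\mathbf Q\in\mathbb R^{n\times2}$ hold the last two vectors from the Gram–Schmidt orthonormalization of $(X_i,X_j,g_1,g_2)$. Put

$$
\mathbf D=\big\{(1-\rho)^{-1}\mathbf I_2-\mathbf C(r_e)^{-1}\big\}^{1/2},\qquad 
\boldsymbol\Pi=\mathbf I_n-\mathbf Z\mathbf C(r_e)^{-1}\mathbf Z^\top-\mathbf Q\mathbf Q^\top .
$$

The square root exists because the eigenvalues of $\mathbf C(r_e)$ are $1\pm r_e\ge1-\rho$. Our summary consists of

$$
\mathbf B_e=\big\{\mathbf C(r_e)^{-1}\mathbf Z^\top+\mathbf D\mathbf Q^\top\big\}\mathbf X,\qquad \mathbf W_e=\mathbf X^\top\boldsymbol\Pi\mathbf X. \tag{3}
$$

**Proposition 1.** *Assume (1) and $H_e$. Conditional on $|r_e|\le\rho$, the triple $(\mathbf B_e,\mathbf W_e,\operatorname{sign}r_e)$ is independent of $P_e$.*

The proof is in Section S1. For $|t|\le\rho$, we use the summary to form the positive semidefinite matrix

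$$
\mathbf S_e(t)=\mathbf B_e^\top\mathbf C(t)\mathbf B_e+\mathbf W_e. \tag{4}
$$

Let $r^e_f(t)$ be the correlation of the pair $f$ computed from $\mathbf S_e(t)$, taken to be zero if one of the two diagonal entries vanishes. Then $r^e_e(t)=t$. The remaining $r_f^e(t)$ approximate the sample correlations that we would have seen had $r_e$ been equal to $t$.

### 3.2 The procedure

We assign to each pair a number $w_e\in(0,\infty]$, and reject the pair if at least $w_e$ pairs are rejected in total. We set $\operatorname{sign}0=1$.

> **Algorithm 1: FDR control for a correlation network**
>
> **Input:** data $\mathbf X$; level $\alpha$; tuning parameter $\varepsilon$.
>
> 1. Draw $g_1$, $g_2$, and $q\sim\mathrm{Unif}[(1-5\varepsilon)\alpha,(1-4\varepsilon)\alpha]$, independently of each other and of $\mathbf X$.
> 2. For each pair with $|r_e|>\rho$, set $w_e=1$.
> 3. For each pair with $|r_e|\le\rho$:
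>    - (a) Let $N_e=1+\#\{f:|r_f^e(0)|\ge3\rho\}$.
>    - (b) Let $t_e=\operatorname{sign}(r_e)\,G^{-1}(\varepsilon\alpha N_e/m)$.
>    - (c) Apply BH at level $q$ to the $m$ values $G(|r^e_f(t_e)|)$. Let $K_e$ be the number of rejections, or 1 if there are none.
>    - (d) If $P_e\le\varepsilon\alpha N_e/m$, set $w_e=N_e$. Otherwise, if $P_e\le(1-2\varepsilon)(1-\varepsilon)\alpha K_e/m$, set $w_e=(1-\varepsilon)K_e$. Otherwise, set $w_e=\infty$.
> 4. Let $\hat u=\max\{u\in\{0,\dots,m\}:\#\{e:w_e\le u\}\ge u\}$, and reject $\hat{\mathcal R}=\{e:w_e\le\hat u\}$.

Step 3 computes two estimates of the number of discoveries. The first, $N_e$, counts only large correlations, and so is crude but stable. The second, $K_e$, imitates BH. We evaluate it at $t_e$ rather than at zero, so that a borderline value of $r_e$ is moved only slightly.

**Theorem 1.** *Assume (1), and let $m_0$ be the number of true null hypotheses. For all $n\ge5$, $p\ge2$, and $\boldsymbol\Sigma$,*

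$$
\mathrm{FDR}(\hat{\mathcal R})\le\frac{m_0}{m}\,\alpha .
$$

*Furthermore, $\hat{\mathcal R}\subseteq\mathcal B(\alpha)$.*

We prove Theorem 1 in Section S2. By its last statement, Step 3 need only be carried out for pairs in $\mathcal B(\alpha)$. Given $\mathbf X^\top\mathbf X$, each such pair requires a low-rank update and a sort, at a cost of $O(np+p^2\log p)$.

## 4 Comparison with the Benjamini–Hochberg procedure

### 4.1 Strong dependence implies many large correlations

Moving $r_{ij}$ by an amount $\Delta$ in (4) moves $r_{kl}$ by about $\Delta(r_{ik}r_{jl}+r_{jk}r_{il})$. Apart from small terms, the total squared influence of one pair on the others is therefore at most of order $\kappa_\delta^2$, where

$$
\kappa_\delta=\max_{i}\sum_{k=1}^p r_{ik}^2\,\mathbb 1\{|r_{ik}|>\delta\}\ \ge1,\qquad 0<\delta<1. \tag{5}
$$

This quantity can be as large as $p$. However, it can be large only if there are many large correlations.

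**Proposition 2.** *For any correlation matrix $(r_{kl})$ and any $\delta\in(0,1)$,*

$$
\kappa_\delta^2\le12\,\big(1+\#\{f:|r_f|\ge\delta^2/2\}\big).
$$

The proof is in Section S3. Proposition 2 leaves two possibilities. If BH makes many more than $\kappa_\delta^2$ rejections, then no single pair has much effect on it, and $K_e$ is accurate. If it does not, then the large correlations account for a constant fraction of its rejections, and $N_e$ is accurate up to a constant.

### 4.2 A guarantee for every data set

Let $\ell=\log\{m/(\varepsilon\alpha)\}$, which is of order $\log p$ for fixed $\alpha$ and $\varepsilon$. The next result makes no assumption about how the data were generated.

**Theorem 2.** *For every $\varepsilon\in(0,0.1]$ and $\gamma\in(0,1)$ there is a constant $A=A(\varepsilon,\gamma)$ with the following property. Let $\alpha\in(0,1)$, $p\ge2$, $n\ge A^5\ell^9$, and $\delta=1/(A\ell^2)$. Let $\mathbf x\in\mathbb R^{n\times p}$ be any matrix with nonzero columns. With probability at least $1-\gamma$ over $(g_1,g_2,q)$, Algorithm 1 applied to $\mathbf x$ satisfies both of the following:*

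*(i) $\mathcal B(\alpha/A)\subseteq\hat{\mathcal R}$.*

*(ii) If $R((1-5\varepsilon)\alpha)\ge A\kappa_\delta^2$, then $\mathcal B((1-5\varepsilon)\alpha)\subseteq\hat{\mathcal R}$.*

Section S4 contains the proof. By (i), for every $\boldsymbol\Sigma$, the expected number of true discoveries is at least $1-\gamma$ times that of BH at level $\alpha/A$. Since $A$ does not depend on $n$, $p$, $\alpha$, or $\boldsymbol\Sigma$, Theorems 1 and 2 together replace the Benjamini–Yekutieli factor by a constant.

Part (ii) removes nearly all of the remaining loss under weak dependence conditions of the kind used in asymptotic analyses.

**Corollary 1.** *Fix $\alpha$, $\varepsilon$, and $c>0$. Consider a sequence of models (1) with $p\to\infty$ and $n/(\log p)^9\to\infty$. Suppose that each row of the population correlation matrix has at most $s_p$ entries exceeding $(\log p)^{-2-c}$ in absolute value, and that $R((1-5\varepsilon)\alpha)/s_p^2\to\infty$ in probability. Then*

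$$
\mathbb P\big\{\mathcal B((1-5\varepsilon)\alpha)\subseteq\hat{\mathcal R}\subseteq\mathcal B(\alpha)\big\}\to1 .
$$

The proof is in Section S5. These conditions concern power only; Theorem 1 holds whether or not they are met.

## 5 Discussion

We have shown that finite-sample FDR control for Gaussian correlation networks does not require a logarithmic correction. The validity statement involves no unspecified constants. By contrast, we have not optimized the constant $A$ or the exponent 9 in the power statement, and our proof gives a very large value of $A$. Theorem 2 thus does not quantify the gain at moderate sample sizes, and we have not studied that gain numerically. We do not know whether a constant-factor guarantee is possible when $n$ is only of order $\log p$.

Algorithm 1 is randomized. The proof of Theorem 1 also applies to a fixed $q$. We draw $q$ at random because $R(q)$ can jump, and near a jump the estimates $K_e$ for different pairs may disagree. A deterministic procedure with the same guarantees would be of interest.

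Finally, Proposition 1 relies on normality, and our use of Proposition 2 relies on testing all pairs. Relaxing either requirement is left to future work.

---

# Supplementary Materials

We repeatedly use two properties of step-up rules.

**(F1)** If $u>0$ is real and at least $u$ of the p-values are at most $qu/m$, then $R(q)\ge u$ and the corresponding pairs lie in $\mathcal B(q)$. Indeed, the number of such p-values is an integer that is at least $u$ and satisfies the condition in (2).

**(F2)** By the maximality of $\hat u$, we have $|\hat{\mathcal R}|=\hat u$. Moreover, if a set $\mathcal S$ satisfies $w_e\le|\mathcal S|$ for all $e\in\mathcal S$, then $\hat u\ge|\mathcal S|$, and hence $\mathcal S\subseteq\hat{\mathcal R}$.

## S1 Proof of Proposition 1

Under $H_e$, Gaussian regression gives

$$
\mathbf X=(X_i,X_j)\,\boldsymbol\Gamma+\mathbf E,
$$

where the $k$th column of $\boldsymbol\Gamma\in\mathbb R^{2\times p}$ is $(\Sigma_{ik}/\Sigma_{ii},\ \Sigma_{jk}/\Sigma_{jj})^\top$. The matrix $\mathbf E$ is independent of $(X_i,X_j,g_1,g_2)$, and its rows are independent $N_p(\mathbf 0,\boldsymbol\Omega)$ for a fixed positive semidefinite $\boldsymbol\Omega$.

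Condition on $(X_i,X_j,g_1,g_2)$, with $|r_e|\le\rho$. Then $\boldsymbol\Pi$ and $\mathbf L=\mathbf C(r_e)^{-1}\mathbf Z^\top+\mathbf D\mathbf Q^\top$ are fixed. Since $\mathbf Q^\top\mathbf Z=\mathbf 0$ and $\mathbf Q^\top\mathbf Q=\mathbf I_2$, the matrix $\boldsymbol\Pi$ is an orthogonal projection of rank $n-4$, and

$$
\mathbf L\mathbf Z=\mathbf I_2,\qquad \mathbf L\mathbf L^\top=\mathbf C(r_e)^{-1}+\mathbf D^2=\frac{\mathbf I_2}{1-\rho},\qquad \mathbf L\boldsymbol\Pi=\mathbf 0,\qquad\boldsymbol\Pi\mathbf Z=\mathbf 0 .
$$

Therefore

$$
\mathbf B_e=\operatorname{diag}(\|X_i\|,\|X_j\|)\,\boldsymbol\Gamma+\mathbf L\mathbf E,\qquad\mathbf W_e=\mathbf E^\top\boldsymbol\Pi\mathbf E .
$$

The two rows of $\mathbf L\mathbf E$ are independent $N_p(\mathbf 0,\boldsymbol\Omega/(1-\rho))$. They are independent of $\mathbf W_e$, which is Wishart with $n-4$ degrees of freedom and scale matrix $\boldsymbol\Omega$. So the conditional law of $(\mathbf B_e,\mathbf W_e)$ depends on the conditioning variables only through $(\|X_i\|,\|X_j\|)$.

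Under $H_e$, the vectors $X_i$ and $X_j$ are independent and spherically symmetric. Hence $r_e$ is independent of their norms; this is the simplest case of Lemma 1 of Saha et al. (2022). Because $r_e$ is symmetric about zero, the three quantities $|r_e|$, $\operatorname{sign}r_e$, and $(\|X_i\|,\|X_j\|)$ are mutually independent. It follows that the law of $(\mathbf B_e,\mathbf W_e,\operatorname{sign}r_e)$ given $|r_e|=s$ is the same for almost all $s\in(0,\rho]$. ∎

## S2 Proof of Theorem 1

Note that $N_e\le m$, because $r_e^e(0)=0$. Thus $t_e$ is well defined, and $|t_e|\le\rho$.

Let $H_e$ be true. By Proposition 1, conditional on $|r_e|\le\rho$, any positive function $U$ of $(\mathbf B_e,\mathbf W_e,\operatorname{sign}r_e,q)$ is independent of $P_e$. Write $\mu$ for the conditional law of $U$. Since $P_e$ is uniform, for any $c>0$ we have

$$
\mathbb E\left[\frac{\mathbb 1\{|r_e|\le\rho,\ P_e\le cU\}}{U}\right]=\int\frac{\mathbb P(|r_e|\le\rho,\ P_e\le cu)}{u}\,\mu(du)\le c. \tag{S1}
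$$

Both $N_e$ and $(1-\varepsilon)K_e$ are functions of this kind. Apply (S1) to the first with $c=\varepsilon\alpha/m$, and to the second with $c=(1-2\varepsilon)\alpha/m$. Together with $\mathbb P(|r_e|>\rho)=\varepsilon\alpha/m$, this gives

$$
\mathbb E[1/w_e]\le\frac{\varepsilon\alpha}{m}+\frac{\varepsilon\alpha}{m}+\frac{(1-2\varepsilon)\alpha}{m}=\frac\alpha m .
$$

By (F2), every rejected pair has $w_e\le|\hat{\mathcal R}|$. The false discovery proportion is therefore at most the sum of $1/w_e$ over the true nulls. Taking expectations proves the FDR bound.

Finally, $P_e\le\alpha w_e/m$ whenever $w_e$ is finite. So every $e\in\hat{\mathcal R}$ has $P_e\le\alpha|\hat{\mathcal R}|/m$, and (F1) gives $\hat{\mathcal R}\subseteq\mathcal B(\alpha)$. ∎

## S3 Proof of Proposition 2

Write $r_{kl}=x_k^\top x_l$ for unit vectors $x_k$, and let $M=\#\{f:|r_f|\ge\delta^2/2\}$. Let $i$ attain the maximum in (5), and put $a_k=r_{ik}\mathbb 1\{|r_{ik}|>\delta\}$ and $\kappa=\kappa_\delta$. Then

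$$
\kappa=\sum_ka_k^2=x_i^\top\sum_ka_kx_k,\qquad\sum_k|a_k|\le\kappa/\delta .
$$

By the Cauchy–Schwarz inequality, $\kappa^2\le\sum_{k,l}a_ka_lr_{kl}$. We split this sum into three parts.

- The diagonal terms contribute $\kappa$.
- The $2M$ off-diagonal terms with $|r_{kl}|\ge\delta^2/2$ contribute at most $\sqrt{2M}\,(\sum_{k,l}a_k^2a_l^2)^{1/2}=\sqrt{2M}\,\kappa$.
- The remaining terms contribute at most $(\delta^2/2)(\kappa/\delta)^2=\kappa^2/2$.

Hence $\kappa\le2(1+\sqrt{2M})$, and so $\kappa^2\le12(1+M)$. ∎

## S4 Proof of Theorem 2

Rescaling a column of $\mathbf x$ by a positive number changes none of the $r_f$ or $r^e_f(t)$. We may therefore assume that the columns $x_1,\dots,x_p$ have unit length. Write $\nu=n-3$ and $\kappa=\kappa_\delta$, and note that $\ell>2$.

Throughout, $C$, $C_1$, and the constants in $O(\cdot)$ depend only on $\gamma$. We will choose a constant $A_0=A_0(\varepsilon,\gamma)$, and then take $A$ sufficiently large in terms of $\varepsilon$, $\gamma$, and $A_0$.

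### S4.1 The null tail

Let $H=-\log G$.

**Lemma S1.** *For $0\le t\le1/2$, we have $\tfrac13(\sqrt\nu+\nu t)\le H'(t)\le8(\sqrt\nu+\nu t)$.*

*Proof.* We have

$$
\frac1{H'(t)}=\int_0^{1-t}\Big(1-\frac{2ts+s^2}{1-t^2}\Big)^{\nu/2}ds .
$$

The integrand is at most $\exp(-\nu ts-\nu s^2/2)$. Thus $H'(t)\ge\max\{\nu t,\sqrt{2\nu/\pi}\}$, which implies the lower bound.

For $s\le1/\{4(\sqrt\nu+\nu t)\}$, we have $(2ts+s^2)/(1-t^2)\le3/(4\nu)$. By Bernoulli's inequality, the integrand is then at least $5/8$. This implies the upper bound. ∎

For large $A$, we have $H(1/2)\ge\nu/24>\ell=H(\rho)$, and so $\rho<1/2$. Put $y=\sqrt\nu\rho$. Integrating Lemma S1 gives $y^2/6\le\ell\le8y+4y^2$. Since $\ell>2$, this forces $y\ge1/5$, and hence

$$
\nu^{-1/2}\le5\rho,\qquad \ell/44\le\nu\rho^2\le6\ell. \tag{S2}
$$

In particular, $\rho^2\le12\ell/n\le12\delta^4/A$. For $A\ge1200$, it follows that

$$
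10\rho\le\delta^2\le A^{-2}. \tag{S3}
$$

### S4.2 Accuracy of the perturbed correlations

For a pair $e=\{i,j\}$ with $|r_e|\le\rho$, define

$$
\beta_k=\mathbf C(r_e)^{-1}\mathbf Z^\top x_k,\qquad\xi_k=\mathbf Q^\top x_k,\qquad\theta_{kl}=\beta_{k1}\beta_{l2}+\beta_{k2}\beta_{l1}.
$$

Each column of $\mathbf Q$ is uniform on the unit sphere of an $(n-2)$-dimensional subspace. By the standard bound for spherical caps (Ball, 1997, Lemma 2.2), each coordinate of $\xi_k$ exceeds $s$ in absolute value with probability at most $2e^{-\nu s^2/2}$. There are at most $2mp\le4e^{2\ell}$ such coordinates, over all $e$ and $k$. By (S2) and a union bound, there is a constant $C$ for which the event

$$
\mathcal E_1=\{\|\xi_k\|\le C\rho\ \text{ for all }k\text{ and all }e\text{ with }|r_e|\le\rho\}
$$

has probability at least $1-\gamma/2$.

**Lemma S2.** *Let $A$ be sufficiently large. On $\mathcal E_1$, for every $e$ with $|r_e|\le\rho$, every pair $f$, and every $|t|\le\rho$, we have $|\theta_f|\le1/(1-\rho)$ and*

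$$
r_f^e(t)=r_f+(t-r_e)\theta_f+O\big(\rho|r_f|+\rho^{3/2}\big). \tag{S4}
$$

*Moreover,*

$$
\kappa^2/12\le N_e\le1+\#\{f:|r_f|>\rho\}. \tag{S5}
$$

*Proof.* For all $k$ and $l$, including $k=l$,

$$
r_{kl}=\beta_k^\top\mathbf C(r_e)\beta_l+\xi_k^\top\xi_l+(\mathbf W_e)_{kl}.
$$

Taking $k=l$ shows that $\|\beta_k\|^2\le1/(1-\rho)$, which gives the bound on $\theta_f$.

The $k$th column of $\mathbf B_e$ is $\beta_k+\mathbf D\xi_k$. Since $\|\mathbf D\|^2\le(1-\rho)^{-1}-(1+\rho)^{-1}\le3\rho$, we have $\|\mathbf D\xi_k\|=O(\rho^{3/2})$. Also, $\xi_k^\top\xi_l=O(\rho^2)$. Substituting into (4),

$$
\mathbf S_e(t)_{kl}=r_{kl}+(t-r_e)\theta_{kl}+O(\rho^{3/2}).
$$

The diagonal entries are thus $1+O(\rho)$, and dividing by their square roots gives (S4).

By (S3) and (S4), for large $A$ we have $|r^e_f(0)-r_f|\le1.5\rho+0.1|r_f|$. So Step 3(a) counts no pair with $|r_f|\le\rho$, which gives the upper bound in (S5). It counts every pair with $|r_f|\ge5\rho$. Since $\delta^2/2\ge5\rho$, the lower bound follows from Proposition 2. ∎

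### S4.3 Few p-values move appreciably

For real $u>0$, let $\eta(u)=(\kappa^2/u)^{1/4}$. Choose $A_0\ge2$ so that, for all $y\ge A_0/2$,

$$
y^{-1/4}\le\varepsilon/3\qquad\text{and}\qquad 2\cdot168^2\,y^{-1/4}\log^2(24y/\varepsilon)\le1, \tag{S6}
$$

and so that

$$
\frac{6}{\varepsilon}\cdot\frac{A_0^{-1/4}}{1-(1+\varepsilon/3)^{-1/4}}\le\frac\gamma4. \tag{S7}
$$

Write $R=R(q)$. Call a pair $e$ *borderline* if $|r_e|\le\rho$ and $\varepsilon\alpha N_e/m<P_e\le qR/m$. Define the counting functions

$$
F(s)=\#\{f:P_f\le s\},\qquad F_e(s)=\#\{f:G(|r_f^e(t_e)|)\le s\}.
$$

**Lemma S3.** *There is a constant $C_1$ such that the following holds for sufficiently large $A$, with $\eta_0=C_1/(A\ell)$. Suppose that $\mathcal E_1$ occurs, that $R\ge A_0\kappa^2$, and that $e$ is borderline. Then for all real $u\ge R/2$ and all $s\ge\exp(-2)\,qR/m$,*

$$
F_e\big(s\exp\{\eta(u)+\eta_0\}\big)\ge F(s)-u\eta(u),
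$$

*and the same inequality holds with $F$ and $F_e$ interchanged.*

*Proof.* Let $\tau=G^{-1}(qR/m)$. Since $e$ is borderline, $\tau\le|r_e|<|t_e|\le\rho$, and $r_e$ and $t_e$ have the same sign. Put

$$
\lambda=H(|t_e|)-H(|r_e|)=\log\frac{mP_e}{\varepsilon\alpha N_e}.
$$

By Lemma S1, the inequality $q\le\alpha$, and (S5),

$$
|t_e-r_e|\le\frac{3\lambda}{\sqrt\nu+\nu\tau},\qquad 0<\lambda\le\log\frac{R}{\varepsilon N_e}\le\min\Big\{\ell,\ \log\frac{12R}{\varepsilon\kappa^2}\Big\}. \tag{S8}
$$

*A truncated logarithm of the p-value.* Define $\bar H(t)=\min\{H(|t|),H(\tau)+2\}$ on $[-1,1]$, and let $\tau'=\tau+6/\sqrt\nu$. By (S2) and (S3), $\tau'\le31\rho\le1/2$. By Lemma S1, $H(\tau')\ge H(\tau)+2$. So $\bar H$ is constant on $\{|t|\ge\tau'\}$, and its Lipschitz constant is at most

$$
8(\sqrt\nu+\nu\tau')\le56(\sqrt\nu+\nu\tau)\le336\,\nu\rho .
$$

Let $d_f=|\bar H(r_f^e(t_e))-\bar H(r_f)|$. If both arguments are at least $\tau'$ in absolute value, then $d_f=0$. Otherwise $|r_f|=O(\rho)$, because the two arguments differ by $O(\rho)$ by (S4). In that case the remainder in (S4) is $O(\rho^{3/2})$. In both cases, (S2) and (S8) give

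$$
d_f\le168\lambda|\theta_f|+O(\ell\sqrt\rho).
$$

*The total influence of $e$.* Let $e=\{i,j\}$, and write $a_{ik}=r_{ik}\mathbb 1\{|r_{ik}|>\delta\}$. Since $\beta_k=\mathbf C(r_e)^{-1}(r_{ik},r_{jk})^\top=(r_{ik},r_{jk})^\top+O(\rho)$, we have

$$
\theta_{kl}=\theta'_{kl}+O(\delta),\qquad\text{where }\theta'_{kl}=a_{ik}a_{jl}+a_{jk}a_{il}.
$$

Now use $\lambda\le\ell$, $\sqrt\rho\le\delta$, and $\ell\delta=1/(A\ell)$. For a suitable $C_1$, we obtain

$$
d_f\le168\lambda|\theta_f'|+\eta_0,\qquad\sum_f(\theta'_f)^2\le2\sum_{k,l}a_{ik}^2a_{jl}^2\le2\kappa^2 .
$$

By Markov's inequality and the identity $\kappa^2=u\eta(u)^4$,

$$
\#\{f:d_f>\eta(u)+\eta_0\}\le2\cdot168^2\lambda^2\,u\,\eta(u)^2\le u\eta(u). \tag{S9}
$$

The last step uses (S6) with $y=u/\kappa^2\ge A_0/2$, for which (S8) gives $\lambda\le\log(24y/\varepsilon)$.

*Conclusion.* When $s\ge\exp(-2)\,qR/m$, the inequality $G(|t|)\le s$ is equivalent to $\bar H(t)\ge\log(1/s)$. Consider a pair that is not counted in (S9). If one of its two p-values is at most $s$, then the other is at most $s\exp\{\eta(u)+\eta_0\}$. Both claims follow. ∎

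### S4.4 Most levels are stable

For $h=0,1,2,\dots$, let

$$
u_h=A_0\kappa^2(1+\varepsilon/3)^h,\qquad\Delta_h=3\eta(u_h)+\eta_0 .
$$

For $u_h\le m$, let $q_h=\inf\{q'>0:R(q')\ge u_h\}$. These quantities do not depend on $(g_1,g_2,q)$. With the convention $\log0=-\infty$, define

$$
\mathcal E_2=\{|\log q-\log q_h|>\Delta_h\ \text{ for all }h\text{ with }u_h\le m\}.
$$

The density of $\log q$ is at most $1/\varepsilon$, and at most $1+\ell/\log(1+\varepsilon/3)$ indices have $u_h\le m$. By (S7), for large $A$,

$$
\mathbb P(\mathcal E_2^c)\le\frac2\varepsilon\sum_{h:\,u_h\le m}\Delta_h\le\frac\gamma4+\frac{2C_1}{\varepsilon A}\Big(1+\frac1{\log(1+\varepsilon/3)}\Big)\le\frac\gamma2 .
$$

We also take $A$ large enough that $\Delta_h\le1$ for all $h$.

**Lemma S4.** *On $\mathcal E_1\cap\mathcal E_2$, if $R\ge A_0\kappa^2$, then every borderline pair satisfies*

$$
(1-\varepsilon)R\le K_e\le R/(1-\varepsilon).
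$$

*Proof.* Choose $h$ with $u_h\le R<u_{h+1}$. Each value of $\eta$ below is at most $\varepsilon/3$ by (S6), and so satisfies $\exp(-2\eta)\le1-\eta$.

*Lower bound.* Since $R\ge u_h$, we have $q_h\le q$. On $\mathcal E_2$, it follows that $q_h<q_-:=q\exp(-\Delta_h)$. Hence

$$
u:=R(q_-)\ge u_h\ge R/(1+\varepsilon/3).
$$

Put $\eta=\eta(u)\le\eta(u_h)$ and $s=q_-u/m$. Then $F(s)\ge u$ and $s\ge\exp(-2)\,qR/m$. Furthermore,

$$
s\exp(\eta+\eta_0)\le\exp(-2\eta)\,qu/m\le q(1-\eta)u/m .
$$

Lemma S3 gives $F_e\{q(1-\eta)u/m\}\ge(1-\eta)u$. Applying (F1) to the p-values in Step 3(c), we obtain

$$
K_e\ge(1-\eta)u\ge\frac{1-\varepsilon/3}{1+\varepsilon/3}\,R\ge(1-\varepsilon)R .
$$

*Upper bound.* Suppose that $u:=K_e>R/(1-\varepsilon)$, and put $\eta=\eta(u)$. Since $u>1$, we have $F_e(qu/m)\ge u$. By Lemma S3,

$$
F\{\exp(\eta+\eta_0)\,qu/m\}\ge(1-\eta)u .
$$

Let $q_+=q\exp(3\eta+\eta_0)$. The argument of $F$ above is at most $q_+(1-\eta)u/m$, so (F1) gives

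$$
R(q_+)\ge(1-\eta)u>\frac{1-\varepsilon/3}{1-\varepsilon}\,R\ge(1+\varepsilon/3)R\ge u_{h+1}.
$$

In particular, $u_{h+1}\le m$ and $\eta\le\eta(u_{h+1})$. Since $R(q)<u_{h+1}$, we conclude that

$$
q\le q_{h+1}\le q_+\le q\exp(\Delta_{h+1}).
$$

This contradicts $\mathcal E_2$. ∎

### S4.5 Completing the proof

We work on $\mathcal E_1\cap\mathcal E_2$, which has probability at least $1-\gamma$. Take $A\ge12A_0/\varepsilon$, so that in particular $\alpha/A\le q$. Define

$$
\mathcal S_0=\{e:|r_e|>\rho\},\qquad\mathcal S_1=\{e:|r_e|\le\rho,\ P_e\le\varepsilon\alpha N_e/m\}.
$$

**Case 1: $R\ge A_0\kappa^2$.** Since $\varepsilon\alpha\le q$, we have $\mathcal S_0\subseteq\mathcal B(q)$. We claim that $w_e\le R$ for every $e\in\mathcal B(q)$.

- If $e\in\mathcal S_0$, then $w_e=1\le R$.
- If $e\in\mathcal S_1$, then (S5) gives $w_e=N_e\le|\mathcal S_0\cup\{e\}|\le R$.
- Otherwise, $e$ is borderline. By Lemma S4 and the inequality $1-4\varepsilon\le(1-2\varepsilon)(1-\varepsilon)^2$,
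$$
P_e\le\frac{qR}{m}\le\frac{(1-4\varepsilon)\alpha K_e}{(1-\varepsilon)m}\le\frac{(1-2\varepsilon)(1-\varepsilon)\alpha K_e}{m}.
$$
Hence $w_e=(1-\varepsilon)K_e$, which is at most $R$ by Lemma S4.

By (F2), $\mathcal B(q)\subseteq\hat{\mathcal R}$. Both $\alpha/A$ and $(1-5\varepsilon)\alpha$ are at most $q$, so (i) and (ii) follow.

**Case 2: $R<A_0\kappa^2$.** The condition in (ii) fails, because $R((1-5\varepsilon)\alpha)\le R<A\kappa^2$. It remains to prove (i).

By (S5), every $e\in\mathcal S_0\cup\mathcal S_1$ has $w_e\le|\mathcal S_0\cup\mathcal S_1|$. Hence $\mathcal S_0\cup\mathcal S_1\subseteq\hat{\mathcal R}$ by (F2). If $e\in\mathcal B(\alpha/A)$ and $e\notin\mathcal S_0$, then $R(\alpha/A)\le R$ and (S5) give

$$
P_e\le\frac{\alpha R}{Am}\le\frac{12A_0}{A}\cdot\frac{\alpha N_e}{m}\le\frac{\varepsilon\alpha N_e}{m},
$$

so that $e\in\mathcal S_1$. Therefore $\mathcal B(\alpha/A)\subseteq\hat{\mathcal R}$. ∎

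## S5 Proof of Corollary 1

Fix $\gamma\in(0,1)$, and let $A$ and $\delta$ be as in Theorem 2. Since $\ell$ is of order $\log p$, we eventually have $n\ge A^5\ell^9$, and $\delta$ is of order $(\log p)^{-2}$.

We may assume that $\boldsymbol\Sigma$ has unit diagonal. Each entry of $\mathbf X^\top\mathbf X/n$ is an average of $n$ independent variables, each a product of two standard normals. Bernstein's inequality and a union bound therefore give

$$
\max_{k,l}|r_{kl}-\Sigma_{kl}|=O_{\mathbb P}\big(\sqrt{\log p/n}\big)=o_{\mathbb P}(\delta).
$$

Since also $(\log p)^{-2-c}=o(\delta)$, we have $\kappa_\delta\le s_p$ with probability tending to one. So the condition in Theorem 2(ii) holds with probability tending to one.

Applying Theorem 2 conditionally on $\mathbf X$, and using the inclusion $\hat{\mathcal R}\subseteq\mathcal B(\alpha)$ from Theorem 1, we find that the limit inferior of the probability in Corollary 1 is at least $1-\gamma$. Since $\gamma$ was arbitrary, the result follows. ∎
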